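\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sheafHom}{\mathcal{H}\!\operatorname{om}}

\begin{document}

\title{Test Objects and Small Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lower bounds for the size of objects and morphism spaces in matrix factorization categories, mainly in characteristic two. We prove that the residue field of a regular local ring is the smallest test object: tensoring a free differential module with any non-acyclic bounded complex of finite length gives at least as much homology as tensoring it with the residue field. The same argument proves Carlsson's conjecture with arbitrary coefficients: on a finite complex, a local system with monodromy in $(\ZZ/2)^d$ has total homology at least its rank. Finally, we prove the sharp Buchweitz--Greuel--Schreyer bound $2^{\lceil d/2\rceil}$ for all twists of finite length complexes by polyvector fields. We do not prove the Buchweitz--Greuel--Schreyer conjecture in general.
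\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The B-branes of a Landau--Ginzburg model $(X,W)$ are the \emph{matrix factorizations} of $W$, that is, the $\ZZ/2$-graded vector bundles $E$ on the smooth variety $X$ with an odd endomorphism $D$ such that $D^2=W\cdot\id_E$ \cite{Eisenbud}. Their category $\MF(X,W)$ was studied by Dyckerhoff \cite{Dyckerhoff} in the local case and by Lin and Pomerleano \cite{LP} in the global case. In characteristic zero, these papers show that it is generated by sheaves on the singular locus, and that its Hochschild cohomology is computed by polyvector fields. For an isolated singularity the residue field is a generator.

Generation allows cones and direct summands, so it says nothing about how small an object can be. Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that nothing is smaller than the spinor factorization of a quadric. In the form studied in \cite{BrownWalker,Erman}, their conjecture says that a nontrivial factorization of an isolated singularity in $d$ variables has size at least $2^{\lfloor (d-1)/2\rfloor}$. Equivalently, its total rank is at least $2^{\lceil d/2\rceil}$. See \cite{LRT} for a linear bound in the case of Ulrich bundles.

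More is known in the $\ZZ$-graded situation. Let $R$ be a regular local ring of dimension $d$ with residue field $k$. Walker \cite{Walker} proved, outside characteristic two, that a nonzero module of finite length has total Betti number at least $2^d$; for characteristic two see \cite{VW}. Iyengar and Walker \cite{IW} showed that this bound fails for complexes when $\operatorname{char}k\ne2$ and $d\ge8$. VandeBogert \cite{VandeBogert} recently proved it for complexes in characteristic two, and deduced Carlsson's conjecture \cite{Carlsson} on free $(\ZZ/2)^d$-actions. His theorem applies to differential modules with a free flag, that is, with a strictly triangular differential. The differential modules which arise from matrix factorizations need not have such a flag.

In this paper we prove an inequality between two objects, of which only one has to be $\ZZ$-graded. Write $h$ for the total length of homology. Suppose that $R$ has characteristic two and that $A$ is a bounded complex with $0<h(A)<\infty$. We show that
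\begin{equation}\label{eq:main}
h(A\otimes_RF)\ \ge\ h(k\otimes_RF)
\end{equation}
for \emph{every} finite free differential module $F$. When $F$ is the Koszul complex, this is VandeBogert's bound for $A$. When $F$ resolves a module, it says that
\[
\sum_i\length\Tor^R_i(M,M')\ \ge\ \sum_i\beta_i(M')
\]
for every nonzero $M$ of finite length and every finitely generated $M'$.

In section 2 we prove the Koszul dual of \eqref{eq:main}, which is a statement about an exterior algebra. It has the following topological consequence. On a nonempty finite CW complex, a local system in characteristic two which comes from a representation of $(\ZZ/2)^d$ has total homology at least its rank. Carlsson's conjecture is the case of the regular representation, and we obtain a short new proof of it.

In section 3 we deduce \eqref{eq:main} and apply it to morphisms of global matrix factorizations. We also give the part of \eqref{eq:main} that we can prove in other characteristics.

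In section 4 we return to the conjecture of Buchweitz, Greuel and Schreyer. In characteristic two, it would follow for all $W$ from the bound $2^{\lceil d/2\rceil}$ for differential modules with nonzero homology of finite length. We prove this bound, which is sharp, for every twist of a bounded complex of finite length by a polyvector field. This falls short of the conjecture. We do not treat arbitrary differential modules, and we do not settle the conjecture for any new potential. Remark \ref{rem:gap} shows where the argument stops.

The closest earlier work is \cite{VandeBogert}. The idea of comparing an object with its tensor square is Walker's. The idea of deforming the differential on the square by $1+\tau$, where $\tau$ exchanges the factors, is VandeBogert's, and is a chain level version of the Tate construction of \cite{NS}. What we add is Lemma \ref{lem:square}. It shows that over an exterior algebra the deformed square is equivalent to a free module with zero differential, so that it can be tensored with arbitrary coefficients. We give complete proofs and do not use the theorems quoted above.

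Unless we say otherwise, all rings have characteristic two. A \emph{differential module} is a module $P$ with an endomorphism $d_P$ of square zero \cite{ABI}. It is \emph{finite free} if the underlying module is, and \emph{contractible} if $\id=d_P\sigma+\sigma d_P$ for some linear $\sigma$. Tensor products carry the differential $d\otimes1+1\otimes d$. A bounded complex, or a $\ZZ/2$-graded one, is regarded as a differential module by adding up its terms. The function $h$ is subadditive on short exact sequences.

\section{Differential modules over an exterior algebra}

Let $k$ be a field of characteristic two, and let
\[
\Lambda=k[\theta_1,\dots,\theta_d]/(\theta_1^2,\dots,\theta_d^2).
\]
We write $\n$ for the maximal ideal, $\Lambda^j$ for the part of degree $j$, and $\theta_I$ for the monomial indexed by $I\subset\{1,\dots,d\}$.

Over any local ring, a finite free differential module $P$ is the direct sum of a contractible one and a \emph{minimal} one, whose differential vanishes over the residue field. Indeed, if $d_Pe$ is nonzero over the residue field, then $e$ and $d_Pe$ are part of a basis and span a contractible direct summand. We denote the rank of the minimal summand by $\rk P$. Thus $\rk P=h(k\otimes P)$, and $P$ is contractible exactly when $\rk P=0$.

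\begin{defn}
A finite free differential $\Lambda$-module $P$ is \emph{tight} if it has a finite filtration by differential submodules, with subquotients free over $\Lambda$, such that exactly $\rk P$ subquotients are isomorphic to $(\Lambda,0)$ and the others are contractible.
\end{defn}

For example, a bounded complex of finite free $\Lambda$-modules is tight. To see this, split off a contractible complex and filter the remaining minimal complex by homological degree.

\begin{thm}\label{thm:exterior}
Let $P$ be tight and not contractible. For every finite-dimensional differential $\Lambda$-module $U$, we have
\[
h(P\otimes_\Lambda U)\ \ge\ h(U).
\]
\end{thm}

The main step does not require tightness.

\begin{lem}\label{lem:square}
For every finite free differential $\Lambda$-module $P$ and every $U$ as above, we have
\[
h(P\otimes_\Lambda P\otimes_\Lambda U)\ \ge\ \rk P\cdot h(U).
\]
\end{lem}

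\begin{proof}
We may assume that $k$ is infinite and that $P$ is minimal. Write $P=\Lambda\otimes_kV$, and let $v_1,\dots,v_n$ be a basis of $V$, so that $n=\rk P$. Let $\delta$ be the differential of $P\otimes_\Lambda P=\Lambda\otimes V\otimes V$, and let $\tau$ exchange the two factors. The operators $\delta$ and $1+\tau$ are $\Lambda$-linear, commute, and have square zero. For $t\in k$ we therefore have a differential $\Lambda$-module
\[
T_t=\bigl(\Lambda\otimes V\otimes V,\ \delta+t(1+\tau)\bigr).
\]
Its reduction modulo $\n$ is $\overline T_t=(V\otimes V,\,t(1+\tau))$. Suppose that $t\ne0$. Then the classes of the $v_a\otimes v_a$ are a basis of $H(\overline T_t)$. We claim that they lift to $H(T_t)$.

Consider the graded algebra
\[
\Xi=(\Lambda\otimes_k\Lambda)/(\theta_1\otimes\theta_1,\dots,\theta_d\otimes\theta_d).
\]
It has a basis consisting of the $\theta_I\otimes\theta_J$ with $I\cap J=\emptyset$. Since $\theta_i^2=0$, multiplication induces a homomorphism $\Xi\to\Lambda$. The differential of $P\otimes_kP$ and the exchange of its factors descend to commuting operators $\tilde\delta$ and $\tilde\tau$ on the quotient $\Xi\otimes V\otimes V$. Note that $\tilde\tau$ also acts on $\Xi$. Put
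\[
\widetilde T_t=\bigl(\Xi\otimes V\otimes V,\ \tilde\delta+t(1+\tilde\tau)\bigr).
\]
The homomorphisms $\Xi\to\Lambda\to k$ give surjections of differential vector spaces
\[
\widetilde T_t\longrightarrow T_t\longrightarrow\overline T_t.
\]
The kernel of the composite is $\Xi^{>0}\otimes V\otimes V$, which we filter by the degree in $\Xi$. As $P$ is minimal, $\tilde\delta$ raises this degree. Hence the subquotients are
\[
\bigl(\Xi^j\otimes V\otimes V,\ t(1+\tilde\tau)\bigr),\qquad j>0.
\]
Two disjoint sets which are not both empty are distinct. So $\tilde\tau$ permutes the basis $(\theta_I\otimes\theta_J)\otimes v_a\otimes v_b$ without fixed points, and each subquotient is acyclic. The composite is therefore a quasi-isomorphism, which proves the claim.

Choose cycles in $T_t$ lifting the $n$ basis classes. They define a morphism $(\Lambda^{\oplus n},0)\to T_t$ which is a quasi-isomorphism modulo $\n$. Its cone has $\rk=0$, so it is contractible, and it stays contractible after tensoring with $U$. It follows that
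\[
h(T_t\otimes_\Lambda U)=n\cdot h(U)\qquad\text{for all }t\ne0.
\]

Finally, the homology of a finite-dimensional differential vector space has dimension equal to the dimension of the space minus twice the rank of the differential. The differential of $T_t\otimes_\Lambda U$ is polynomial in $t$, so its rank for general $t$ is at least its rank for $t=0$. Hence $h(T_0\otimes_\Lambda U)\ge n\cdot h(U)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
The filtration of $P$ is split as a filtration of $\Lambda$-modules. Tensoring it with $P\otimes_\Lambda U$ gives a filtration with $\rk P$ subquotients isomorphic to $P\otimes_\Lambda U$, the others being contractible. Together with Lemma \ref{lem:square}, this gives
\[
\rk P\cdot h(U)\ \le\ h(P\otimes_\Lambda P\otimes_\Lambda U)\ \le\ \rk P\cdot h(P\otimes_\Lambda U).
\]
Now divide by $\rk P>0$.
\end{proof}

\begin{cor}\label{cor:carlsson}
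Let $G=(\ZZ/2)^d$, and let $\widetilde Y\to Y$ be a principal $G$-bundle over a nonempty finite CW complex.
\begin{enumerate}
\item For every finite-dimensional $kG$-module $U$, regarded as a local system on $Y$, we have $\sum_i\dim H_i(Y;U)\ge\dim U$.
\item For every finite $G$-CW complex $Z$, we have
\[
\sum_i\dim H_i(\widetilde Y\times_GZ;k)\ \ge\ \sum_i\dim H_i(Z;k).
\]
\end{enumerate}
\end{cor}

\begin{proof}
If $g_1,\dots,g_d$ generate $G$, then $\theta_i\mapsto1+g_i$ identifies $\Lambda$ with $kG$. The cellular chain complex $P$ of $\widetilde Y$ is a bounded complex of finite free $\Lambda$-modules, and $\rk P=\sum_i\dim H_i(Y;k)>0$. Apply Theorem \ref{thm:exterior} to $(U,0)$ for (1), and to the cellular chain complex of $Z$ for (2).
\end{proof}

\begin{rem}
Taking $U=kG$ gives $\sum_i\dim H_i(\widetilde Y;k)\ge2^d$, which is Carlsson's conjecture, first proved in \cite{VandeBogert}. The hypothesis on $G$ is needed. For the connected $\ZZ/m$-cover of a circle, the regular representation has rank $m$ and total homology of dimension $2$.
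\end{rem}

\section{The residue field as a test object}

We now pass from $\Lambda$ to its Koszul dual and prove the inequality \eqref{eq:main}.

\begin{thm}\label{thm:test}
Let $(R,\m,k)$ be a regular local ring of characteristic two. Let $A$ be a bounded complex of finitely generated $R$-modules with $0<h(A)<\infty$. For every finite free differential $R$-module $F$, we have
\[
h(A\otimes_RF)\ \ge\ h(k\otimes_RF)=\rk F.
\]
\end{thm}

Since $F$ need not have a flag, we first check that tensoring with it respects quasi-isomorphisms of bounded complexes.

\begin{lem}\label{lem:truncation}
A bounded complex $C$ has a finite filtration by subcomplexes whose subquotients are the modules $H^i(C)$, each occurring once, together with contractible complexes. Consequently, a quasi-isomorphism of bounded complexes of $R$-modules remains one after tensoring with $F$.
\end{lem}

\begin{proof}
Let $Z^i$ and $B^i$ be the cycles and boundaries. We have subcomplexes
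\[
(\cdots\to Z^{i-1}\to0)\ \subset\ (\cdots\to C^{i-1}\to B^i)\ \subset\ (\cdots\to C^{i-1}\to Z^i).
\]
The two quotients are the contractible complex $C^{i-1}/Z^{i-1}\xrightarrow{\sim}B^i$ and the module $H^i(C)$. For the second assertion, apply this to the cone and use that the underlying module of $F$ is flat.
\end{proof}

Let $N$ be a bounded complex of finite-dimensional vector spaces with commuting nilpotent chain endomorphisms $y_1,\dots,y_d$ of degree zero. We set
\[
P(N)=\Bigl(N\otimes_k\Lambda,\ d_N+\sum_iy_i\theta_i\Bigr).
\]

\begin{lem}\label{lem:tight}
The differential $\Lambda$-module $P(N)$ is tight, and $\rk P(N)=h(N)$.
\end{lem}

\begin{proof}
The reduction of $P(N)$ modulo $\n$ is $N$, which gives the second assertion. Apply Lemma \ref{lem:truncation} over $k[y_1,\dots,y_d]$, and refine the filtration by composition series of the cohomology modules. Then $h(N)$ subquotients are equal to $k$, and the others are contractible. The functor $P(-)$ is exact, preserves contractibility, and sends $k$ to $(\Lambda,0)$.
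\end{proof}

Suppose that $R=k[[x_1,\dots,x_d]]$ and that $N$ is a bounded complex of $R$-modules of finite length. The Koszul resolution of the diagonal gives a complex
\begin{equation}\label{eq:G}
G(N)=\Bigl(N\otimes_kR\otimes_k\Lambda,\ d_N+\sum_i(x_i\otimes1+1\otimes x_i)\theta_i\Bigr).
\end{equation}
Here the $\theta_i$ have degree one, and $R$ acts through the middle factor. So $G(N)$ is a bounded complex of finite free modules. The elements $x_i\otimes1+1\otimes x_i$ form a regular sequence on each nonzero $N^j\otimes_kR$, with quotient $N^j$. Hence multiplication $N\otimes R\otimes\Lambda^d\to N$ defines a quasi-isomorphism from $G(N)$ to a shift of $N$.

\begin{proof}[Proof of Theorem \ref{thm:test}]
Completion does not change the lengths in question, so we may take $R=k[[x_1,\dots,x_d]]$. The complex $A$ has a bounded injective resolution by sums of copies of the injective hull of $k$. This resolution contains a quasi-isomorphic subcomplex $N$ with finitely generated terms, and these terms have finite length. By Lemma \ref{lem:truncation} we may replace $A$ by $N$.

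Choose $s\ge1$ such that all $x_i^s$ annihilate $N$. Let $\overline R=R/(x_1^s,\dots,x_d^s)$, and let $K\to\overline R$ be its Koszul resolution. Define a finite-dimensional differential $\Lambda$-module by
\[
U=\Bigl((\overline R\otimes_RF)\otimes_k\Lambda,\ d_F+\sum_ix_i\theta_i\Bigr).
\]
Form $P(N)$ using $y_i=x_i$. Comparing the definitions, we find that
\[
P(N)\otimes_\Lambda U=G(N)\otimes_R\overline R\otimes_RF.
\]
Up to shift, there are quasi-isomorphisms of bounded complexes
\[
G(N)\otimes_R\overline R\longleftarrow G(N)\otimes_RK\longrightarrow N\otimes_RK.
\]
By the choice of $s$, the last complex is a sum of $2^d$ shifts of $N$. Lemma \ref{lem:truncation} now gives
\[
h(P(N)\otimes_\Lambda U)=2^d\,h(N\otimes_RF).
\]
The same computation with $k$ in place of $N$ gives $h(U)=2^d\,h(k\otimes_RF)$. The result follows from Lemma \ref{lem:tight} and Theorem \ref{thm:exterior}.
\end{proof}

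\begin{cor}
Let $R$ be as in Theorem \ref{thm:test}. If $M$ is a nonzero module of finite length and $M'$ is finitely generated, then
\[
\sum_i\length\Tor_i^R(M,M')\ \ge\ \sum_i\beta_i(M').
\]
\end{cor}

\begin{proof}
Take $A=M$, and let $F$ be the minimal free resolution of $M'$.
\end{proof}

Now let $(X,W)$ be a Landau--Ginzburg model over a field of characteristic two, and let $p$ be a closed point of $W^{-1}(0)$. For a matrix factorization $E$, put $\rk_pE=\dim_{k(p)}H(E\otimes k(p))$. This is the total rank of a minimal model of $E$ at $p$. Perfect complexes on $X$ act on $\MF(X,W)$ by tensor product.

\begin{cor}
Let $E$ and $E'$ be matrix factorizations of $W$, and let $A$ be a perfect complex on $X$ with support $\{p\}$. Then the homology of $\mathbb{R}\!\operatorname{Hom}(E,E'\otimes A)$ has length at least $\rk_pE\cdot\rk_pE'$. Equality holds for $A=k(p)$.
\end{cor}

\begin{proof}
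The curvatures cancel in $\sheafHom(E,E')$, so its stalk $F$ at $p$ is a finite free differential module. The homology of $\sheafHom(E,E')\otimes A$ is supported at $p$, so the length in question is $h(A_p\otimes F)$. The K\"unneth formula gives $\rk F=\rk_pE\cdot\rk_pE'$. Now apply Theorem \ref{thm:test}.
\end{proof}

Theorem \ref{thm:test} is false in every other characteristic, with $A$ one of the complexes of \cite{IW} and $F$ the Koszul complex. For modules, a variant of Walker's argument still works when the differential is an odd function. This includes all linear complexes.

\begin{prop}
Let $\operatorname{char}k\ne2$ and $R=k[[x_1,\dots,x_d]]$. Let $F=(R^n,D)$ be a differential module with $D(-x)=-D(x)$. Then $h(M\otimes_RF)\ge n$ for every nonzero module $M$ of finite length.
\end{prop}

\begin{proof}
Put $\ell=\dim_kM$. Let $x_i$ act on $M\otimes_kM$ by $x_i\otimes1-1\otimes x_i$, and set $C=(M\otimes_kM)\otimes_RF$. A composition series of the second copy of $M$ shows that $h(C)\le\ell\cdot h(M\otimes_RF)$.

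The involution $\tau$ of $C=M\otimes M\otimes k^n$ which exchanges the copies of $M$ anticommutes with the differential. Its eigenspaces therefore make $C$ a $\ZZ/2$-graded complex, with Euler characteristic
\[
n\tbinom{\ell+1}{2}-n\tbinom{\ell}{2}=n\ell.
\]
Hence $h(C)\ge n\ell$, and the two bounds give the result.
\end{proof}

\section{Polyvector fields and the Buchweitz--Greuel--Schreyer bound}

We return to characteristic two, with $R=k[[x_1,\dots,x_d]]$. Reading $\theta_i$ as $\partial/\partial x_i$, we regard $R\otimes_k\Lambda$ as the algebra of polyvector fields. Let $N$ be a bounded complex of $R$-modules of finite length. A polyvector field $\pi\in R\otimes\Lambda^{\ge2}$ acts on the resolution \eqref{eq:G} through the factors $N$ and $\Lambda$. It commutes with the differential, and $\pi^2=0$. We define the \emph{twist of $N$ by $\pi$} to be the differential module
\[
N^\pi=\bigl(G(N),\ d_{G(N)}+\pi\bigr).
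\]
For $N=k$ these are deformations of the Koszul complex, as studied in \cite{BV}. This section is devoted to the following theorem.

\begin{thm}\label{thm:twist}
Suppose that $N$ is not acyclic. For every $\pi$ we have $h(N^\pi)=h(N)$ and
\[
\rk N^\pi\ \ge\ 2^{\lceil d/2\rceil}.
\]
For every $d$, equality holds for some $N$ and $\pi$.
\end{thm}

We first explain how this bound is related to potentials $W\ne0$.

\begin{prop}\label{prop:flat}
Suppose that $0\ne W\in\m$ and that $R/(W)$ has an isolated singularity. Let $(E,D)$ be a nonzero matrix factorization of $W$ with entries in $\m$. Then there is a minimal finite free differential module $E^\flat$, of the same total rank as $E$, with $0<h(E^\flat)<\infty$.
\end{prop}

\begin{proof}
For a matrix $D$, let $D^{(2)}$ be the matrix of squares of its entries. This operation is a ring homomorphism, so
\[
(D^{(2)}+W\cdot\id)^2=(W^2+W^2)\cdot\id=0.
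\]
Let $E^\flat$ be the underlying module of $E$ with differential $D^{(2)}+W\cdot\id$.

At a prime $\mathfrak p\ne\m$, either $W$ is a unit or $R_{\mathfrak p}/(W)$ is regular. In both cases $D\sigma+\sigma D=\id$ for some $\sigma$ over $R_{\mathfrak p}$. Then $\sigma^{(2)}$ contracts $E^\flat_{\mathfrak p}$, so $h(E^\flat)<\infty$. If $E^\flat$ were acyclic, so would be its tensor product with the Koszul resolution of $k$. By Lemma \ref{lem:truncation}, $k\otimes_RE^\flat$ would be acyclic. But it is nonzero and has zero differential.
\end{proof}

Thus the bound of Theorem \ref{thm:twist}, if known for all differential modules with nonzero homology of finite length, would give the conjectured size bound for every isolated singularity in characteristic two.

To prove the theorem we move $\pi$ towards a bivector of maximal rank and apply a Morse lemma. A similar deformation to a quadric is used for Hilbert--Kunz multiplicities in \cite{ES}. Put $c=\lfloor d/2\rfloor$ and
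\[
q=\theta_1\theta_2+\theta_3\theta_4+\dots+\theta_{2c-1}\theta_{2c}.
\]
In two variables, multiplication by $\theta_1\theta_2$ has two-dimensional homology. The K\"unneth formula gives
\begin{equation}\label{eq:q}
h(\Lambda,q)=2^c\cdot2^{d-2c}=2^{\lceil d/2\rceil}.
\end{equation}

\begin{lem}\label{lem:morse}
Let $B=R/\m^s$, and let $\omega\in B\otimes\Lambda^{\ge1}$ be congruent to $q$ modulo $\m B\otimes\Lambda+B\otimes\Lambda^{\ge3}$. Then some $B$-algebra automorphism of $B\otimes\Lambda$ takes $\omega$ to $q+\sum_iy_i\theta_i$, with $y_i\in\m B$.
\end{lem}

\begin{proof}
Consider the finite multiplicative filtration
\[
\mathcal F^w=\sum_{2a+j\ge w}\m^aB\otimes\Lambda^j.
\]
Suppose that, for some $w\ge3$, we have
\[
\omega=q+\lambda+\rho,\qquad\lambda\in\m B\otimes\Lambda^1,\qquad\rho\in\mathcal F^w\cap(B\otimes\Lambda^{\ge2}).
\]
By hypothesis this holds for $w=3$. It suffices to find an automorphism after which it holds for $w+1$.

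For $i\le2c$, let $\theta_{i'}$ be the variable paired with $\theta_i$ in $q$. Every monomial of degree at least two contains one of $\theta_1,\dots,\theta_{2c}$. So we can write
\[
\rho=\sum_{i\le2c}\theta_{i'}\rho_i,\qquad\rho_i\in\mathcal F^{w-1}\cap(B\otimes\Lambda^{\ge1}).
\]
Set $\rho_d=0$ if $d$ is odd. Every element of $B\otimes\Lambda^{\ge1}$ has square zero, so $\sigma(\theta_i)=\theta_i+\rho_i$ defines a $B$-algebra endomorphism. The map $\sigma-\id$ raises the filtration by at least $w-2\ge1$. In particular $\sigma$ is invertible.

Since $\lambda\in\mathcal F^3$ and $2w-2\ge w+1$, we have
\[
\sigma(q)\equiv q+\rho,\qquad\sigma(\lambda)\equiv\lambda,\qquad\sigma(\rho)\equiv\rho\pmod{\mathcal F^{w+1}}.
\]
Hence $\sigma(\omega)=q+\lambda+\varepsilon$ with $\varepsilon\in\mathcal F^{w+1}\cap(B\otimes\Lambda^{\ge1})$. The linear part of $\varepsilon$ has coefficients in $\m B$, and we add it to $\lambda$. The rest of $\varepsilon$ is the new $\rho$.
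\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Filter $N^\pi$ by the degree in $\Lambda$. In the resulting spectral sequence, taking the homology of $d_N$ gives $G(H(N))$ with its Koszul differential. The next page is $H(N)$, placed in the single filtration degree $d$. Therefore $h(N^\pi)=h(N)$.

For the inequality we may assume that $k$ is infinite. Choose $s$ with $\m^sN=0$, and put $B=R/\m^s$. Then
\[
k\otimes_RN^\pi=\bigl(N\otimes_B(B\otimes\Lambda),\ d_N+\omega\bigr),\qquad\omega=\sum_ix_i\theta_i+\pi.
\]
Replace $\pi$ by $\pi+tq$ for a general $t\in k$. As in the proof of Lemma \ref{lem:square}, this does not increase the dimension of the homology. The quadratic part of $\omega$ modulo $\m$ is now an alternating form of rank $2c$. After a $k$-linear change of the $\theta_i$, it equals $q$.

A $B$-algebra automorphism of $B\otimes\Lambda$ acts on $N\otimes_B(B\otimes\Lambda)$ and commutes with $d_N$. By Lemma \ref{lem:morse} we may therefore assume that $\omega=q+\sum_iy_i\theta_i$ with $y_i\in\m B$. The $y_i$ are commuting nilpotent chain endomorphisms of $N$. Forming $P(N)$ with them, we have
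\[
(N\otimes\Lambda,\ d_N+\omega)=P(N)\otimes_\Lambda(\Lambda,q).
\]
By Lemma \ref{lem:tight}, Theorem \ref{thm:exterior} and \eqref{eq:q}, its homology has dimension at least $2^{\lceil d/2\rceil}$.

Finally, for $N=k$ and $\pi=q$ we have $k\otimes_RN^\pi=(\Lambda,q)$, so equality holds by \eqref{eq:q}.
\end{proof}

\begin{rem}
For $d=2$, the minimal model of $k^q$ has differential
\[
\begin{pmatrix}x_1x_2&x_1^2\\ x_2^2&x_1x_2\end{pmatrix}.
\]
This is the familiar differential module of rank two without a flag; compare \cite{ABI}. In higher dimensions the extremal example is an external product of copies of it, with one Koszul factor when $d$ is odd.
\end{rem}

\begin{rem}\label{rem:gap}
Lemma \ref{lem:square} holds for every finite free $P$, but the upper bound in the proof of Theorem \ref{thm:exterior} needs tightness. For $P=(\Lambda,q)$ we have
\[
\rk P=1,\qquad h(P)=2^{\lceil d/2\rceil},\qquad h(P\otimes_\Lambda P)=2^d.
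\]
In the proof of Theorem \ref{thm:twist}, the Morse lemma separates this non-tight factor from a tight one, and only the tight factor is squared. We do not know how to make such a separation for an arbitrary differential module, or for the modules $E^\flat$ of Proposition \ref{prop:flat}.
\end{rem}

\end{document}
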